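# The Numerical Terao Conjecture for few lines: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühne, Luber and Pokora proved by computer that the Numerical Terao Conjecture for complex line arrangements fails for 13 lines and holds for at most 12 lines and for 14 lines. We give a short proof that can be checked by hand. The key point is that the Jacobian matrix of a logarithmic vector field preserves the module of all such fields. If the field has small degree, the Cayley–Hamilton theorem and Gauss's lemma then produce a basis of this module. One of our counterexamples is real, and we also give counterexamples with any number $d\ge15$ of lines.

## 1. Introduction

An *arrangement* is a set of $d\ge2$ distinct lines in $\mathbb P^2_{\mathbb C}$. Its *type*, or weak combinatorics, is $(d;t_2,t_3,\dots)$, where $t_i$ counts the points lying on exactly $i$ of the lines. The Numerical Terao Conjecture asserts that the type determines freeness. A *counterexample* is a pair $(\mathcal A,\mathcal B)$ of the same type, with $\mathcal A$ free and $\mathcal B$ not free. Marchesi and Vallès [MV] found one with 15 lines. We reprove the main theorem of Kühne, Luber and Pokora.

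**Theorem 1** ([KLP, Theorem 1.5]).

1. *There is no counterexample with $d\le12$ or $d=14$.*
2. *There are counterexamples of each of the types*
$$(13;16,6,4,2),\qquad(13;12,12,0,3),\qquad(13;15,9,1,3).$$

The statement in [KLP] asserts "several" counterexamples and names the first type. The three types above are all those found in its proof.

### Previous work

The proof in [KLP] queries the database [BBJKL] of rank three matroids on at most 14 elements whose characteristic polynomial splits over the integers. It then treats each $d$ separately, and uses computer algebra to decide freeness in the remaining cases. I know of no other proof of the whole theorem.

The closest theoretical result is due to Monteiro, Sá Earp and Silva [MSS, Theorem 3.1]. Consider a non-free arrangement whose reduced characteristic polynomial has integer roots $a\le b$, and whose lines each contain at most $b+1$ intersection points. They prove $3r\ge d+2$, where $r$ is the least degree of a Jacobian syzygy. Apart from the hypothesis on the lines, which cannot be read from the type, this is the inequality needed for part 1.

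Their proof uses Chern classes, Riemann–Roch and Serre duality. It then constructs a foliation with isolated singularities and compares its Milnor numbers with local multiplicities of the inflection curve studied by Pereira [Pe]. Anghel and Stan [AS] also use this curve. For a special class of arrangements, they show that its residual equation vanishes doubly on the zero scheme of a minimal logarithmic field.

### What is new

We use the same inflection determinant, but replace the geometry by a short piece of linear algebra (Proposition 4). This removes the hypotheses on the lines and on the characteristic polynomial, in favour of one inequality that every counterexample satisfies. Our proof of part 1 needs no enumeration, vector bundles, cohomology or analysis of singularities of foliations. Its main tools are Hilbert's syzygy theorem, Wronskians, Cayley–Hamilton and Gauss's lemma.

For part 2, each free arrangement is a $4\times4$ integer grid with the line at infinity and four more lines. Each non-free arrangement has an evident tangent field of degree 5. The first pair is real, which answers the question closing [Po].

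Section 5, which is not needed for Theorem 1, shows that the list of $d$ in part 1 is complete.

## 2. Notation and standard facts

Let $S=\mathbb C[x,y,z]$. A *field* is an element $\theta\in S^3$, acting on $S$ as a derivation. It has *degree* $r$ if its components are forms of degree $r$. It is *tangent* to the line $\alpha=0$ if $\alpha\mid\theta(\alpha)$. Equivalently, $\theta(p)$ lies in the plane $\{\alpha=0\}\subset\mathbb C^3$ whenever $p$ does.

Let $\mathcal B$ be an arrangement with reduced equation $Q=0$. Let $D=D(\mathcal B)$ be the module of fields tangent to all its lines. It contains $E=(x,y,z)$, and
$$D=SE\oplus D_0,\qquad D_0=\{\theta\in S^3:\theta(Q)=0\}.$$
Let $r(\mathcal B)$ be the least degree of a field in $D\setminus SE$, or equivalently of a nonzero field in $D_0$. The arrangement is *free* if $D$ is a free module. In that case $D_0\cong S(-a)\oplus S(-b)$, with *exponents* $a\le b$ satisfying $a+b=d-1$, and $r(\mathcal B)=a$.

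We use three standard facts.

**(F1) Saito's criterion.** The determinant of any three fields in $D$ vanishes on every line of $\mathcal B$, so it is divisible by $Q$. If $\eta_1,\eta_2,\eta_3\in D$ have determinant $RQ\ne0$, Cramer's rule therefore gives
$$RD\subset S\eta_1+S\eta_2+S\eta_3.$$
In particular, if $R$ is constant, these three fields are a basis of $D$.

**(F2) The type determines the Hilbert polynomial of $D_0$.** Indeed, $D_0$ is the kernel of the surjection $S^3\to J=(Q_x,Q_y,Q_z)$. At an $i$-fold point, $J$ is locally generated by two coprime binary forms of degree $i-1$. Hence $\dim(S/J)_k=\sum_i(i-1)^2t_i$ for large $k$.

**(F3) If $\mathcal B$ has an $m$-fold point, then $r(\mathcal B)\le d-m$** (see [Di]). Let $v\in\mathbb C^3$ represent the point, and let $h$ be the product of the equations of the lines missing it. Then the field $hv$ lies in $D\setminus SE$.

## 3. No counterexample with $d\le12$ or $d=14$

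The first lemma is known; see [MSS, Proposition 2.2] for a proof by Riemann–Roch. We give an algebraic proof. The inequality $e_j>d_j$ in it is also known [HS].

**Lemma 2.** *Let $\mathcal A$ be free with exponents $a\le b$, and let $\mathcal B$ have the same type. Then $\mathcal B$ is non-free if and only if $r(\mathcal B)<a$.*

*Proof.* The module $D_0(\mathcal B)$ has rank two and is a second syzygy module of $S/J$. By Hilbert's syzygy theorem, its minimal resolution has the form
$$0\to\bigoplus_{j=3}^nS(-e_j)\to\bigoplus_{i=1}^nS(-d_i)\to D_0(\mathcal B)\to0,$$
with $r(\mathcal B)=d_1\le\dots\le d_n$ and $e_3\le\dots\le e_n$. For every polynomial $g$ of degree at most 2,
$$\sum_{i=1}^ng(d_i)-\sum_{j=3}^ng(e_j)=g(a)+g(b).\tag{1}$$
Indeed, (F2) gives this for the polynomials $g(u)=\binom{k-u+2}{2}$ with $k$ large, and these span all such $g$.

If $\mathcal B$ is free, then $n=2$, and (1) gives $(d_1,d_2)=(a,b)$.

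Now suppose $n\ge3$, and let $\theta_1,\dots,\theta_n$ be the generators. The components of $\theta_1$ have no common factor, because its degree is minimal. Since $\theta_2\notin S\theta_1$, the fields $\theta_1,\theta_2$ are linearly independent over $S$.

It follows that $e_j>d_j$ for all $j\ge3$. Otherwise, by minimality of the resolution, the $j-2$ independent relations of degrees $e_3,\dots,e_j$ would involve only $\theta_1,\dots,\theta_{j-1}$. These fields would then span a module of rank at most one.

Take $g(u)=(u-d_2)^2$ in (1). Since $g(e_j)>g(d_j)$ for $j\ge3$, we get
$$(d_2-d_1)^2>(d_2-a)^2+(d_2-b)^2.$$
Thus $d_2-d_1>d_2-a$, that is, $d_1<a$. ∎

For the next two statements, let $\mathcal B$ be any arrangement of $d$ lines, with largest point multiplicity $m$. Let $\theta\in D\setminus SE$ have degree $r$, and let $M$ be its $3\times3$ Jacobian matrix. Then
$$ME=r\theta\qquad\text{and}\qquad MD\subset D.\tag{2}$$
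The first identity is Euler's formula. For the inclusion, note that $(M\eta)(\alpha)=\eta(\theta(\alpha))$ for every linear form $\alpha$. This lies in the ideal $(\alpha)$ whenever $\theta$ and $\eta$ both preserve that ideal.

The inflection determinant
$$W=\det(E,\theta,M\theta)$$
is a form of degree $3r$. By (2) and (F1), it is divisible by $Q$.

**Lemma 3.** *If $r<d-m$, then $W\ne0$.*

*Proof.* Since $\theta\notin SE$, the vectors $p$ and $\theta(p)$ are independent for general $p\in\mathbb C^3$. Choose such a $p$ lying on no line of $\mathcal B$ and on no line joining two intersection points of $\mathcal B$. Let $\gamma$ be the local analytic solution of $\gamma'=\theta(\gamma)$ with $\gamma(0)=p$. Then
$$W(\gamma)=\det(\gamma,\gamma',\gamma'')$$
is the Wronskian of the three components of $\gamma$.

Suppose $W=0$. Then these components are linearly dependent. So $\gamma$ traces out a nonconstant arc in a projective line $L$, and $\theta$ is tangent to $L$. Choose coordinates with $L=\{z=0\}$. The binary form
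$$\bigl(x\,\theta(y)-y\,\theta(x)\bigr)\big|_{z=0}$$
has degree $r+1$ and is nonzero at $p$. It vanishes at each point $q$ where $L$ meets a line of $\mathcal B$, because $\theta(q)$ lies in both corresponding planes and is therefore proportional to $q$.

By the choice of $p$, the line $L$ contains at most one intersection point of $\mathcal B$. So there are at least $d-m+1$ such points $q$. Hence $r\ge d-m$, a contradiction. ∎

**Proposition 4.** *If $r<d-m$ and $3r\le d+1$, then $\mathcal B$ is free.*

*Proof.* By Lemma 3, $W=RQ$ for a nonzero form $R$ of degree $3r-d\le1$. In particular $r>0$. If $E,\theta,M\theta$ generate $D$, they are a basis and we are done. So choose $\eta\in D$ outside their span.

By (F1), $R$ is not constant, so it is linear. By (F1) and (2),
$$R\eta=q(M)E$$
for some $q\in S[t]$ of degree at most 2 in $t$. By the choice of $\eta$, not all coefficients of $q$ are divisible by $R$.

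We reduce modulo $R$ to make this relation monic. The ring $\bar S=S/(R)$ is a polynomial ring in two variables, and $D/RD$ is torsion-free over it. To see the latter, suppose $\zeta\in D$ and $f\zeta\in RD$, with $R\nmid f$. Then $\zeta=R\zeta'$ for a field $\zeta'$, and both $R\zeta'$ and $f\zeta'$ lie in $D$. No linear form divides both $R$ and $f$, so $\zeta'\in D$.

The class of $E$ in $D/RD$ is killed by $\bar q(M)$. By Cayley–Hamilton, it is also killed by $\bar\chi(M)$, where $\chi$ is the characteristic polynomial of $M$. Let $\mu$ be the monic greatest common divisor of $\bar q$ and $\bar\chi$ over the fraction field of $\bar S$. Then:

- $\deg\mu\le2$, because $\bar q\ne0$;
- $\mu\in\bar S[t]$ by Gauss's lemma, because $\bar\chi$ is monic;
- $\mu(M)$ kills the class of $E$, by Bézout's identity and torsion-freeness.

Multiply $\mu$ by a power of $t$ to make its degree 2, and lift its coefficients to $S$. We obtain
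$$M^2E+g\,ME+h\,E=R\,\xi\qquad\text{with } g,h\in S,\ \xi\in D.$$
By (2), $R\det(E,\theta,\xi)=rW$, so $\det(E,\theta,\xi)=rQ$. By (F1), the fields $E,\theta,\xi$ are a basis of $D$. ∎

**Proof of Theorem 1, part 1.** Let $(\mathcal A,\mathcal B)$ be a counterexample, let $a\le b$ be the exponents of $\mathcal A$, and put $r=r(\mathcal B)$. Both arrangements have the same largest multiplicity $m$. Lemma 2 and (F3), the latter applied to $\mathcal A$, give
$$r<a\le d-m.$$
Since $\mathcal B$ is not free, Proposition 4 gives $d+2\le3r\le3(a-1)$. Substituting $d=a+b+1$, we find
$$a\le b\le2a-6.$$
Thus $a\ge6$. If $a=6$, then $b=6$ and $d=13$. If $a\ge7$, then $d\ge15$. ∎

## 4. Counterexamples with 13 lines

Since $\sum_i\binom i2t_i=\binom d2$, the type can be found by counting only the points of multiplicity at least 3. Affine equations refer to the chart $z=1$.

### The free arrangements

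We use Terao's addition theorem [OT, Theorem 4.51]:

> If an arrangement is free with exponents $u,v$, in either order, and a new line meets it in exactly $u+1$ points, then the enlarged arrangement is free with exponents $u,v+1$.

Let $\mathcal G_{p,q}$ consist of the line at infinity, the lines $x=0,\dots,p-1$ and the lines $y=0,\dots,q-1$. Call its $pq$ affine intersection points *grid points*. It is free with exponents $p,q$, by (F1) applied to
$$E,\qquad\prod_{i=0}^{p-1}(x-iz)\,\partial_x,\qquad\prod_{j=0}^{q-1}(y-jz)\,\partial_y.$$

Define $\mathcal A_1,\mathcal A_2,\mathcal A_3$ by adding four lines to $\mathcal G_{4,4}$, as in the table. It lists all points of multiplicity at least 3, apart from the two 5-fold points of $\mathcal G_{4,4}$. We write $ij$ for the grid point $(i,j)$ and $\infty_s$ for the point at infinity of slope $s$.

| | Added lines $y=\dots$, in order | 5-fold | 4-fold | Triple |
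|---|---|---|---|---|
| $\mathcal A_1$ | $x,\ 2-x,\ 4-x,\ x+2$ | none | $11,22,02,13$ | $00,33,20,31,\infty_1,\infty_{-1}$ |
| $\mathcal A_2$ | $x,\ x+1,\ x-1,\ x+2$ | $\infty_1$ | none | the $4+3+3+2$ grid points on the added lines |
| $\mathcal A_3$ | $x,\ x+1,\ 3-x,\ 2x$ | $12$ | $00$ | $11,22,33,01,23,03,21,30,\infty_1$ |

The added lines cross one another only at grid points or at infinity, except for the double point $(\frac32,\frac32)$ of $\mathcal A_3$. So the table is complete, and the three types are those of Theorem 1, in the same order.

An added line through $g$ grid points meets $\mathcal G_{4,4}$ in $9-g$ points. Counting also the exceptional double point, in each row the four lines meet the lines already present in $5,6,6,7$ points respectively. The addition theorem gives the exponents
$$(4,4)\to(4,5)\to(5,5)\to(5,6)\to(6,6).$$
Thus each $\mathcal A_i$ is free with exponents $(6,6)$.

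### The non-free arrangements

By Lemma 2, it remains to find an arrangement of each type with a field of degree 5 in $D\setminus SE$.

**Type $(13;16,6,4,2)$.** The 15 mirror planes of a regular icosahedron define an arrangement. Its intersection points are the rotation axes: six of multiplicity 5, ten of multiplicity 3 and fifteen of multiplicity 2. All mirrors are equivalent under symmetry, so each contains two points of each kind.

Let $\mathcal B_1$ be obtained by deleting the two mirrors through one double point. Four 5-fold points become 4-fold, and four triple points become double. Hence $(t_3,t_4,t_5)=(6,4,2)$.

Let $F$ be the product of the equations of the six planes orthogonal to the 5-fold axes. Reflection in a mirror sends $F$ to $\pm F$. The sign is $+$, since $F$ does not vanish identically on the mirror, whose normal is a 2-fold axis. Therefore the gradient of $F$, a field of degree 5, is tangent to every mirror. It is not a multiple of $E$, since $F$ is not constant on the real unit sphere.

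For the other two types we use, as in [MV], the full monomial arrangement
$$\Phi_n:\quad xyz(x^n-y^n)(y^n-z^n)(z^n-x^n)=0.$$
Its intersection points are:

- the three coordinate vertices, of multiplicity $n+2$;
- $n^2$ triple points, whose coordinates are all $n$-th roots of unity;
- $3n$ double points, with one coordinate zero and the other two $n$-th roots of unity.

The field $\psi_n=(x^{n+1},y^{n+1},z^{n+1})$ is tangent to every line of $\Phi_n$, and is not a multiple of $E$.

**Type $(13;12,12,0,3)$.** Let $\mathcal B_2$ be $\Phi_4$ without the lines $x=0$ and $y=z$. Each vertex loses one line, and four of the sixteen triple points become double. Hence $(t_3,t_4,t_5)=(12,0,3)$. The required field is $\psi_4$.

**Type $(13;15,9,1,3)$.** Let $\omega$ be a primitive cube root of unity. Let $\mathcal B_3$ be $\Phi_3$ together with the line
$$\lambda=(\omega-1)x-\omega y+z=0.$$
The coefficients of $\lambda$ have absolute values $\sqrt3,1,1$. So this line contains no vertex, and the only double point of $\Phi_3$ on it is $(0:1:\omega)$. A triple point $(1:y:z)$ on it satisfies $z-\omega y=1-\omega$. The six nonzero differences of cube roots of unity are distinct, so $y=z=1$.

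Thus one double point becomes triple and one triple point becomes 4-fold. Hence $(t_3,t_4,t_5)=(9,1,3)$. The required field is $\lambda\psi_3$.

This completes the proof of Theorem 1. ∎

Both $\mathcal A_1$ and $\mathcal B_1$ consist of real lines. Freeness is unchanged by extending scalars, so the conjecture also fails over $\mathbb R$.

## 5. A complement: every $d\ge15$

**Proposition 5.** *There is a counterexample with $d$ lines for every $d\ge15$.*

*Proof.* Let $p\le q+1$. Among the diagonals $y=x+c$ of $\mathcal G_{p,q}$, there are $q-p+1$ with $p$ grid points, and two with $g$ grid points for each $g=p-1,\dots,1$. For $q-p+1\le s\le p+q-1$, let $\mathcal A(p,q,s)$ be obtained by adding $s$ longest diagonals, longest first.

A diagonal with $g$ grid points meets the lines already present in $p+q+1-g$ points. By the addition theorem, the first $q-p+1$ diagonals lead to the exponents $(q,q+1)$. The following ones give $(q+1,q+1)$, $(q+1,q+2)$, and so on. Thus $\mathcal A(p,q,s)$ is free with smaller exponent $\lfloor(d-1)/2\rfloor$, where $d=p+q+s+1$. It has points of multiplicities $p+1,q+1,s+1$ at infinity. Its other points of multiplicity at least 3 are the grid points on the chosen diagonals, and these are triple.

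First take $(p,q,s)=(4,n,n)$ with $n\ge4$, or $(6,n-1,n)$ with $n\ge6$. Then $d=2n+5$ or $2n+6$, and the smaller exponent is $n+2$. The omitted diagonals contain $1+1+2$ or $1+1+2+2$ grid points, which is $p$ in both cases. So there are $p(q-1)$ triple points.

Let $\mathcal B\subset\Phi_n$ consist of the line at infinity, the line $y=0$, and the following lines with $\zeta^n=1$: any $p$ of the lines $x=\zeta$, any $q-1$ of the lines $y=\zeta$, and all $n$ lines $y=\zeta x$. It has points of multiplicities $p+1,q+1,n+1$, and $p(q-1)$ triple points. Its remaining intersection points are double, so it has the same type. Since $\psi_n$ has degree $n+1$, Lemma 2 shows that $\mathcal B$ is not free. This covers odd $d\ge13$ and even $d\ge18$.

For $d=16$, the arrangement $\mathcal A(5,5,5)$ has exponents $(7,8)$, three 6-fold points and 19 triple points. Let $\mathcal B$ be $\Phi_4$ together with the line $x+y+z=0$. This line contains three double points of $\Phi_4$ and no vertex. It contains no triple point, because three fourth roots of unity cannot sum to zero. So $\mathcal B$ has the same type. The field $(x+y+z)\psi_4$ has degree 6, so $\mathcal B$ is not free by Lemma 2. ∎

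Hence the Numerical Terao Conjecture holds for arrangements of $d$ complex lines if and only if $d\le12$ or $d=14$.

## References

[AS] C. Anghel, R. Stan, *The generic splitting type of the logarithmic bundle of an arrangement of at most sixteen lines is combinatorial*, arXiv:2610.31556.

[BBJKL] M. Barakat, R. Behrends, C. Jefferson, L. Kühne, M. Leuner, *On the generation of rank 3 simple matroids with an application to Terao's freeness conjecture*, SIAM J. Discrete Math. 35 (2021).

[Di] A. Dimca, *Curve arrangements, pencils, and Jacobian syzygies*, Michigan Math. J. 66 (2017); arXiv:1601.00607.

[HS] S. H. Hassanzadeh, A. Simis, *Plane Cremona maps: saturation and regularity of the base ideal*, J. Algebra 371 (2012).

[KLP] L. Kühne, D. Luber, P. Pokora, *On the Numerical Terao's Conjecture and Ziegler pairs for line arrangements*, arXiv:2407.07070.

[MSS] F. Monteiro, H. N. Sá Earp, T. S. R. Silva, *Foliations, free cores, and Terao's conjecture for seventeen lines*, arXiv:2611.14689.

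[MV] S. Marchesi, J. Vallès, *Triangular arrangements on the projective plane*, Épijournal Géom. Algébrique 7 (2023).

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Grundlehren Math. Wiss. 300, Springer, 1992.

[Pe] J. V. Pereira, *Vector fields, invariant varieties and linear systems*, Ann. Inst. Fourier 51 (2001), 1385–1405.

[Po] P. Pokora, *On the Numerical Terao Conjecture*, arXiv:2608.05662.
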